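\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\str}{\mathbf{str}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[$\A^1$-curves and strange hypersurfaces]
{$\A^1$-curves on the complement of strange hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a power of the characteristic $p$. The hypersurface
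$x_n^q=\sigma(x_0,\dots,x_{n-1})$ in $\PP^n$ is strange: its tangent
hyperplanes share a point. For $n=2$ and $q=p$, Chen and Contreras showed
that the moduli space of degree $d$ $\A^1$-curves on its complement is
connected with $\lfloor d/q\rfloor+1$ irreducible components, which they
described. We extend their theorem to every $q$ in the plane, and to every
dimension when $\sigma$ is general and $q\ge(8n)^5$. Connectedness holds
without restriction. We also find the exact range of irreducibility: for
general $\sigma$, the moduli spaces are irreducible in all degrees if and
only if $q\le n-2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field $\kk$ is algebraically closed of characteristic $p>0$, and
$q>1$ always denotes a power of $p$.

\subsection{Strange boundaries and moduli of $\A^1$-curves}

Fix $n\ge2$, and let $S$ be the space of forms of degree $q$ in
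$x_0,\dots,x_{n-1}$. To a form $\sigma\in S$ which is not a $p$-th power we
attach the pair $X=(\PP^n,\Delta_X)$, where
\[
\Delta_X:=\big(\sigma(x_0,\dots,x_{n-1})-x_n^q=0\big).
\]
This hypersurface is integral, and all its tangent hyperplanes contain the
\emph{strange point} $\str=[0:\dots:0:1]$. An \emph{$\A^1$-curve} in $X$ is a
non-constant morphism $f\colon\PP^1\to\PP^n$ with $f^{-1}\Delta_X$ supported
at $\infty$. We write $\sA_{qd}(X)$ for the moduli of $\A^1$-curves of degree
$d\ge1$, that is, of contact order $qd$, with its reduced structure. A
\emph{general} $\sigma$ is one in a dense Zariski open subset of $S$ that does
not depend on $d$.

Chen and Contreras \cite[Theorem 1.1]{CC} determined the components of
$\sA_{qd}(X)$ for $n=2$ and $q=p$, and left higher dimensions for future
study. Their classification is the first case of the following.

\begin{thm}\label{thm:components}
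Suppose that $n=2$, or that $q\ge(8n)^5$ and $\sigma$ is general. Then
$\sA_{qd}(X)$ is connected and has exactly $\lfloor d/q\rfloor+1$ irreducible
components $\sA_{qd,m}(X)$. They are indexed by the integers $0\le m\le d$
with $m\equiv d \bmod q$, and have the following properties.
\begin{enumerate}
\item For a general $f$ in $\sA_{qd,m}(X)$, the scheme $f^{-1}(\str)$ consists
of $m$ reduced points. If $m<d$, the corresponding branches have distinct
tangent lines.
\item $\dim\sA_{qd,m}(X)=\frac nq\, d+\big(1-\frac nq\big)m+n-2$.
\item $\sA_{qd,m}(X)$ is the image of an affine space of dimension
$\dim\sA_{qd,m}(X)+1$.
\end{enumerate}
\end{thm}

We prove this in Section \ref{ss:components}, by extending the
parameterization of \cite{CC}. The main difficulty is to show that projection
from $\str$ has zero differential on every $\A^1$-curve (Theorem
\ref{thm:star}). Geometrically, this says the following.

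\begin{proposition}\label{prop:strange}
Under the hypotheses of Theorem \ref{thm:components}, the reduced image of
every $\A^1$-curve is strange: its tangent lines at smooth points all contain
$\str$.
\end{proposition}

\begin{remark}
In \cite{CC}, strangeness follows from a degree count in a bundle of rank two.
For $n\ge3$ it is a hyperbolicity statement for the foliation $d\sigma=0$ on
$\PP^{n-1}$. We follow the strategy of Brotbek \cite{Br} for the Kobayashi
conjecture: a Wronskian line bundle is shown to be ample for one equation of
Fermat type, and ampleness is an open condition. See \cite{BD} for complements
and cyclic covers over $\mathbb C$. We use longer jets and a direct degree
estimate on curves, which works in every characteristic and gives a polynomial
bound. Polynomial bounds for complex hypersurfaces were obtained by other means
in \cite{BK,Ca}. Riedl and Woolf \cite{RW} exclude rational curves on very
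general hypersurfaces of high degree in characteristic $p$. Their theorem does
not apply to $\Delta_X$, which is always unirational.
\end{remark}

\subsection{Irreducibility}

The picture changes when $n$ is large compared with $q$, and we can say
exactly when the moduli spaces become irreducible.

\begin{thm}\label{thm:irreducible}
The space $\sA_{qd}(X)$ is connected for all $n,q,\sigma$ and $d$. For general
$\sigma$ the following hold.
\begin{enumerate}
\item If $q\le n-2$, then $\sA_{qd}(X)$ is irreducible of dimension
$(n+1-q)d+n-2$ for every $d$.
\item If $q=n-1$, then $\sA_{qd}(X)$ is reducible for every $d\ge2q$.
\item If $q\ge n$, then $\sA_{qd}(X)$ has at least $\lfloor d/q\rfloor+1$
irreducible components.
\end{enumerate}
In particular, for general $\sigma$ the spaces $\sA_{qd}(X)$ are all
irreducible if and only if $q\le n-2$.
\end{thm}

Connectedness is part of Lemma \ref{lem:Q}. Statement (3) is proved in Section
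\ref{ss:lower}, and (1) and (2) in Section \ref{sec:irreducible}.

\begin{remark}
The range in (1) matches the theorem of Riedl and Yang \cite{RY} on rational
curves in general hypersurfaces in characteristic zero, which builds on
Harris, Roth and Starr \cite{HRS}. We borrow two ideas from these papers:
curves of large degree break by Mori's argument, and curves of small degree
can be broken by moving the hypersurface. Our boundaries are special and
usually singular, and generic smoothness is not available. In place of stable
maps we use chains of polynomial maps, which resemble the stable quotients of
\cite{MOP}. We reach them by degenerations with convex weights, in the spirit
of \cite{SS}. The circle method results surveyed in \cite{Mi} concern smooth
hypersurfaces of degree less than the characteristic.
\end{remark}

\begin{remark}
We do not determine the exact number of components when $n\ge3$ and
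$n-1\le q<(8n)^5$, and we do not expect the bound $(8n)^5$ to be optimal. Some
bound is needed: the conclusion of Theorem \ref{thm:components} fails for
general $\sigma$ whenever $q-q/p\le2n-4$, see Remark \ref{rem:needed}.
\end{remark}

\section{Strangeness of $\A^1$-curves in large degree}

\subsection{Projecting from the strange point}

Put $V=\kk^n$ and $\PP=\PP^{n-1}$. We identify $(v_0,\dots,v_d)\in V^{d+1}$
with the polynomial $x(t)=\sum v_at^a$, and also with an $n$-tuple of binary
forms of degree $d$. Let
\[
Q_d=Q_d(\sigma):=\{x\in V^{d+1}\mid \sigma(x(t))\in\kk[t^q]\}.
\]
As a scheme, $Q_d$ is cut out by $(q-1)d$ equations, the coefficients of
$t^\mu$ in $\sigma(x(t))$ for $q\nmid\mu$. It is a cone containing $Vt^d$. The
group $\GL_2$ acts on $Q_d$, because the $q$-th powers form a
subrepresentation of the binary forms of degree $qd$. Hence every irreducible
component of $Q_d$ meets the open set where $v_0\ne0$ and $v_d\ne0$.

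\begin{lemma}\label{lem:Q}
The parameterized $\A^1$-curves of degree $d$ are exactly the maps
\[
f_x=[\,x(t):\sigma(x(t))^{1/q}-1\,],\qquad x\in Q_d,\quad v_d\ne0 .
\]
This induces a bijection from the irreducible components of $Q_d$ to those of
$\sA_{qd}(X)$, which lowers dimensions by $2$. Moreover $\sA_{qd}(X)$ is
connected.
\end{lemma}

\begin{proof}
A parameterized $\A^1$-curve of degree $d$ is a tuple of polynomials $(x,x_n)$
of maximal degree $d$, up to a scalar, such that $\sigma(x)-x_n^q$ is a
non-zero constant. There is a unique scaling which makes this constant $1$.
The condition then reads $\sigma(x)=(x_n+1)^q$, and it forces $v_d\ne0$. The
space of these normalized tuples maps finitely and bijectively both to
$Q_d\cap(v_d\ne0)$ and to the space of parameterized $\A^1$-curves. So the
last two spaces are homeomorphic. The moduli space is the quotient by the
group $t\mapsto\alpha t+\beta$, which is connected of dimension $2$ and acts
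with finite stabilizers.

Finally, the family $\sum\lambda^{d-a}v_at^a$, $\lambda\in\A^1$, joins $x$
inside $Q_d\cap(v_d\neq0)$ to the connected set $(V\smallsetminus0)t^d$.
\end{proof}

The rest of this section is devoted to the following condition on $\sigma$.

\begin{itemize}
\item[$(*)$] If $g\colon\PP^1\to\PP$ is a morphism and $g^*\sigma$ is a $p$-th
power, possibly zero, then $dg=0$.
\end{itemize}

\begin{thm}\label{thm:star}
Condition $(*)$ holds if $n=2$, or if $q\ge(8n)^5$ and $\sigma$ is general.
\end{thm}

For $n=2$ this is immediate: the function $\sigma/x_0^q$ on $\PP^1$ has
non-zero differential, and so has its pullback by a separable map. From now
until the end of the proof of Theorem \ref{thm:star}, assume $n\ge3$ and
$q\ge(8n)^5$, and set
\[
r=n-1,\qquad k=64r^2,\qquad \kappa=k-\lfloor k/p\rfloor .
\]
Thus $k/2\le\kappa\le k$ and $q\ge 8rk^2$.

\subsection{Jets tangent to the foliation}

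Let $\cJ$ be the bundle of principal parts of order $k$ of $\cO_{\PP}(q)$. In
an affine chart, the jet of a section $F$ is $j^kF=F(z+\xi)$ modulo
$(\xi)^{k+1}$. We need three facts.

\begin{itemize}
\item[(J1)] Let $g\colon C\to\PP$ be a morphism of degree $h$ from a smooth
projective curve. Then every quotient bundle of $g^*\cJ$ has slope at least
$(q-2k)h$. Indeed, $\cJ$ is filtered with graded pieces
$\operatorname{Sym}^a\Omega_\PP\otimes\cO(q)$, $0\le a\le k$, and
$\Omega_\PP(2)$ is globally generated.
\item[(J2)] If $\tau,\tau'$ are linear forms and $F$ is divisible by
$\tau^{a+k}\tau'^{\,b+k}$, then $j^kF$ is divisible by $\tau^a\tau'^{\,b}$.
This is the binomial theorem.
\item[(J3)] The forms of any fixed degree $\ge k$ realize all $k$-jets at a
given point.
\end{itemize}

Let $Z\cong\operatorname{Spec}\kk[t]/(t^{k+1})$ be a subscheme of $\PP$
supported at $z$. Divide $H^0(\cO_Z(q))$ by the subspace of $p$-th powers of
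sections of $\cO_Z(q/p)$. The result is a quotient of the fiber $\cJ_z$ of
dimension $\kappa$, whose coordinates are the coefficients of $t^a$ with
$p\nmid a$. Let $\cH$ be the closure of the set of all these quotients in the
Grassmann bundle of $\cJ$. The subschemes $Z$ form a family of dimension
$r+k(r-1)$, so
\begin{equation}\label{eq:dimH}
\dim\cH\le rk .
\end{equation}
Let $E$ be the tautological quotient bundle on $\cH$, and put
\[
L:=\det E\otimes\cO(-\kappa q),
\]
where twists are pulled back from $\PP$. For any $\sigma\in S$, let
$\cH_\sigma\subset\cH$ be the zero locus of the image of $j^k\sigma$ in $E$.

\begin{lemma}\label{lem:ample-star}
If $L$ is ample on $\cH_\sigma$, then $(*)$ holds.
\end{lemma}

\begin{proof}
Suppose that $g^*\sigma$ is a $p$-th power and $dg\ne0$. On $\PP^1$, take the
bundle of principal parts of order $k$ of $g^*\cO(q)$. Let $B$ be its quotient
by the subsheaf spanned by the jets of local $p$-th powers. Locally this is
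the quotient of $\cO[\xi]/(\xi^{k+1})$ by the span of the powers of $\xi^p$.
So $B$ is filtered with graded pieces $\omega_{\PP^1}^{a}\otimes g^*\cO(q)$,
for $1\le a\le k$ and $p\nmid a$. In particular $\deg B<\kappa q\deg g$.

The natural map $g^*\cJ\to B$ is surjective wherever $dg\ne0$, and it kills
$j^k\sigma$. It therefore defines a lift $\tilde g\colon\PP^1\to\cH_\sigma$
for which $\tilde g^*E$ is a subsheaf of $B$ of full rank. Then
$\deg\tilde g^*L<0$, a contradiction.
\end{proof}

\subsection{A special boundary}

Choose $2r-1$ pairs of independent linear forms $(\tau_c,\tau_c')$ such that
no line in $\PP$ meets all the subspaces $(\tau_c=\tau_c'=0)$. This is
possible because the lines form a variety of dimension $2r-2$, and each new
general pair lowers the dimension of the set of transversals.

\begin{lemma}\label{lem:pencil}
Let $g\colon C\to\PP$ be a morphism of degree $h>0$ from a smooth projective
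curve. For some $c$, both $g^*\tau_c$ and $g^*\tau_c'$ are non-zero, and their
ratio is a rational function of degree $h_c\ge h/r$.
\end{lemma}

\begin{proof}
For $z\in\PP$, the linear forms $\tau_c'(z)\tau_c-\tau_c(z)\tau_c'$ span the
space of linear forms vanishing at $z$. Otherwise they would all vanish on a
line through $z$, and this line would meet every $(\tau_c=\tau'_c=0)$.

Along $C$, each of these forms which is not identically zero spans a line
subbundle of $\ker(V^\vee\otimes\cO_C\to g^*\cO(1))$. Its degree is $-h_c$,
where we put $h_c=0$ if one of $g^*\tau_c,g^*\tau_c'$ is zero. The kernel has
rank $r$ and degree $-h$. Choosing $r$ generically independent subbundles, we
find $r$ of the $h_c$ with sum at least $h$.
\end{proof}

Set $\delta=8r-1$ and $\theta=\lfloor(q-3k-2)/\delta\rfloor$. Then
\begin{equation}\label{eq:numbers}
\theta\ge k^2\qquad\text{and}\qquad 3k+2\le q-\theta\delta\le 4k-1 .
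\end{equation}
Consider
\[
\sigma_0=\sum_{c=1}^{2r-1}\sum_{a=0}^{\delta}
A_{c,a}\,(\tau_c\tau_c')^{k+1}\nu_{c,a},
\qquad
\nu_{c,a}=(\tau_c^{\theta})^{a}(\tau_c'^{\,\theta})^{\delta-a},
\]
where the $A_{c,a}$ are general forms of degree $q-\theta\delta-2k-2\ge k$.

\begin{proposition}\label{prop:ample}
The line bundle $L$ is ample on $\cH_{\sigma_0}$.
\end{proposition}

\begin{proof}
By (J2), the jet of the $(c,a)$-th summand of $\sigma_0$ equals
$\nu_{c,a}\phi_{c,a}$ for a section $\phi_{c,a}$ of $\cJ(-\theta\delta)$ which
is divisible by $\tau_c\tau_c'$. For $z\in\PP$, let $I(z)$ be the set of pairs
$(c,a)$ with $\tau_c(z)\tau_c'(z)\ne0$. Its cardinality $N$ is at most
$8r(2r-1)<k/4$.

\smallskip\noindent
{\bf Step 1: There are few relations.}
Fix $\eta\in\cH$ over $z$. By (J3), the values in $E_\eta$ of the $\phi_{c,a}$
with $(c,a)\in I(z)$ define a linear surjection from the space of tuples
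$(A_{c,a})$ onto the $\kappa\times N$ matrices. The matrices with kernel of
dimension at least $4r$, if there are any, have codimension
\[
4r(\kappa-N+4r)>rk .
\]
By \eqref{eq:dimH}, for a general choice of the $A_{c,a}$ the kernel has
dimension less than $4r$ at \emph{every} point $\eta\in\cH$.

\smallskip\noindent
{\bf Step 2: The bundle of relations is very negative.}
Let $C\to\cH_{\sigma_0}$ be a morphism from a smooth projective curve whose
projection $g\colon C\to\PP$ has degree $h>0$. Let $I=I(z)$ for a general
$z\in g(C)$, and consider
\[
\Phi=(\phi_{c,a})\colon\cO_C^{I}\longrightarrow E(-\theta\delta)|_C,
\qquad K=\ker\Phi .
\]
By Step 1, $K$ has rank less than $4r$. The $\phi_{c,a}$ with $(c,a)\notin I$
vanish on $C$, and $j^k\sigma_0$ vanishes in $E|_C$. So the generic fiber of
$K$ contains the vector $(g^*\nu_{c,a})_{(c,a)\in I}$.

Take $c$ as in Lemma \ref{lem:pencil}. Let $K_c\subset\cO_C^{\delta+1}$ be the
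saturation of the projection of $K$ to the coordinates $(c,a)$,
$0\le a\le\delta$. The kernel of $K\to K_c$ lies in a trivial bundle, so it has
degree at most $0$. Hence
\[
\deg K\le\deg K_c=\deg K_c^\perp ,
\]
where the annihilator $K_c^\perp\subset\cO_C^{\delta+1}$ has rank greater than
$4r$. View $\cO_C^{\delta+1}$ as the bundle of binary forms of degree
$\delta$. Then $K_c^\perp$ lies in the subbundle of forms vanishing at
$[g^*\tau_c^\theta:g^*\tau_c'^{\,\theta}]$. This subbundle is a sum of
$\delta$ copies of a line bundle of degree $-\theta h_c$. Therefore
\begin{equation}\label{eq:degK}
-\deg K\ge4r\theta h_c\ge4k^2h .
\end{equation}

\smallskip\noindent
{\bf Step 3: Positivity.}
Let $E'\subset E|_C$ be the saturation of
$(\operatorname{im}\Phi)(\theta\delta)$, and let $\kappa'$ be its rank. Then
$\deg E'\ge-\deg K+\kappa'\theta\delta h$. By (J1), the quotient $E|_C/E'$ has
degree at least $(\kappa-\kappa')(q-2k)h$. With \eqref{eq:numbers} and
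\eqref{eq:degK}, this gives
\[
\deg L|_C\ge4k^2h-\kappa(4k-1)h\ge h .
\]
If instead $h=0$, then $E|_C$ is globally generated and $\deg L|_C\ge0$. Thus
$L(-1)$ is nef on $\cH_{\sigma_0}$. Since $L$ is relatively ample over $\PP$,
the bundle $L(b)$ is ample for $b\gg0$. So
$L^{b+1}=L(-1)^{b}\otimes L(b)$ is ample on $\cH_{\sigma_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:star}]
The schemes $\cH_\sigma$ are the fibers of a proper morphism to $S$. A line
bundle which is ample on one fiber of a proper morphism is ample on all nearby
fibers \cite[Th\'eor\`eme 4.7.1]{EGA}. Now apply Proposition \ref{prop:ample}
and Lemma \ref{lem:ample-star}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:strange}]
The normalization of the image of an $\A^1$-curve is again an $\A^1$-curve. So
we may assume that $f_x$ is birational onto its image. Its projection from
$\str$ is $g=[x(t)]$, and $g^*\sigma$ is a $q$-th power. By $(*)$ we have
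$dg=0$. Hence the general tangent line contains $\str$, and by continuity so
does the tangent line at every smooth point.
\end{proof}

\section{Parameterizing $\A^1$-curves}

\subsection{Frobenius descent}

For a divisor $u$ of $q$, let $\sigma^{1/u}$ be obtained from $\sigma$ by
taking $u$-th roots of the coefficients. For a tuple $W$ of binary forms, let
$W^{[u]}$ be the tuple of their $u$-th powers. For a binary form $M$ we have
\begin{equation}\label{eq:frob}
\sigma(M\cdot W^{[u]})=M^q\cdot\sigma^{1/u}(W)^u .
\end{equation}

\begin{lemma}\label{lem:descent}
Let $\sigma\in S$ be arbitrary. Every non-zero $x\in Q_d$ can be written as
$M\cdot W^{[u]}$, with $u\mid q$ and $W$ free of common zeros, so that
\begin{enumerate}
\item $\sigma^{1/u}(W)$ is a $(q/u)$-th power, and
\item either $u=q$, or $W\colon\PP^1\to\PP$ has non-zero differential.
\end{enumerate}
If $(*)$ holds, then $u=q$.
\end{lemma}

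\begin{proof}
Let $M$ be the greatest common divisor of the entries of $x$, and take
$u\mid q$ maximal. Then (1) follows from \eqref{eq:frob}. Suppose that $W$ has
zero differential. The ratios of its non-zero entries are then $p$-th powers.
So at each point the vanishing orders of these entries are congruent modulo
$p$, and one of them is $0$. Hence all entries are $p$-th powers, and $u=q$ by
maximality. This proves (2).

Condition $(*)$ passes from $\sigma$ to $\sigma^{1/u}$ by applying an
automorphism of $\kk$. By (1) and (2), it rules out $u<q$.
\end{proof}

\subsection{The irreducible components}\label{ss:components}

Write $d=m+qb$ with $m,b\ge0$, and define
\[
Q_{d,m}:=\{M\cdot W^{[q]}\mid M\in H^0(\cO_{\PP^1}(m)),\
W\in V\otimes H^0(\cO_{\PP^1}(b))\}.
\]
By \eqref{eq:frob} it lies in $Q_d$ for every $\sigma$. It is the cone over
the image of $\PP^m\times\PP^{n(b+1)-1}$, so it is closed and irreducible. A
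general member has square-free greatest common divisor $M$, and so determines
$M$ and $W$ up to scalars. Thus
\begin{equation}\label{eq:dimQ}
\dim Q_{d,m}=m+n(b+1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:components}]
By Theorem \ref{thm:star} and Lemma \ref{lem:descent}, $Q_d$ is the union of
the $Q_{d,m}$. The greatest common divisor of a non-zero member of $Q_{d,m'}$
is a form of degree $m'$ times a $q$-th power. If it is square-free, its
degree is $m'$. Hence no $Q_{d,m}$ is contained in another. Lemma \ref{lem:Q}
and \eqref{eq:dimQ} now give connectedness, the list of components, and (2).
The curves in $\sA_{qd,m}(X)$ are
\begin{equation}\label{eq:param}
f=[\,M\cdot W^{[q]}:M\cdot\sigma^{1/q}(W)-1\,],
\end{equation}
where $M(t)$ is monic of degree $m$ and $W=\sum_{a=0}^b w_at^a$ with
$w_b\ne0$.

For general $M$ and $W$ we have $f^{-1}(\str)=(M=0)$. The branch at a root
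$t_0$ of $M$ has tangent direction $W(t_0)^{[q]}$. These directions are
distinct if $b>0$, which proves (1).

By rescaling $t$ and making $M$ monic again, we can multiply $w_b$ by any
non-zero scalar. So it suffices to let $w_b$ be the coefficient vector of
\[
\prod_{j=1}^{n-1}\big((c_j^2+1)T+c_j\big),\qquad
(c_1,\dots,c_{n-1})\in\A^{n-1}.
\]
Indeed, $c\mapsto[c^2+1:c]$ maps $\A^1$ onto $\PP^1$, so this vector is never
zero and represents every point of $\PP$. Now \eqref{eq:param} is a family of
$\A^1$-curves over an affine space of dimension $m+nb+n-1$, which proves (3).
\end{proof}

\begin{remark}\label{rem:needed}
Suppose $q-q/p\le2n-4$. We claim that a general $\sigma$ restricts to a $p$-th
power on some plane $\langle z,v\rangle\subset V$. Then $z+vt^{d}$ lies in
$Q_d\smallsetminus Q_{d,d}$ for $d=q/p$, so the conclusion of Theorem
\ref{thm:components} fails.

Consider $\sigma=\sum_{c\ge2}x_cg_c(x_0,x_1)$. Its restriction to the plane
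$x_c=l_c(x_0,x_1)$, $c\geq 2$, is $\sum l_cg_c$. Group the $q-q/p$ exponents
$0<a<q$ prime to $p$ into at most $n-2$ pairs. For odd $p$, use pairs
$\{a,a+1\}$ and take $g_c(1,t)=t^a$. For $p=2$, use any pairs $\{a,a'\}$,
allowing $a=a'$, and take $g_c(1,t)=t^a+t^{a'-1}$. Then
$(l_c)\mapsto\sum l_cg_c$ is surjective modulo $p$-th powers. So the incidence
scheme of forms and such planes is smooth over $S$ at the plane $l_c=0$, and
the claim follows.
\end{remark}

\subsection{A lower bound for the number of components}\label{ss:lower}

Given $0\ne z\in V$, choose coordinates $y=(y_0,y')$ on $V$ with
$z=(1,0,\dots,0)$, and write
\begin{equation}\label{eq:taylor}
\sigma=\sum_{j=0}^q y_0^{q-j}f_j(y'),\qquad \deg f_j=j .
\end{equation}
For $0<j<q$, the coefficient of $t^j$ in $\sigma(z+yt)$ is $f_j(y')$ plus an
element of the ideal $(f_1,\dots,f_{j-1})$. Therefore
\begin{equation}\label{eq:lines}
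z+yt\in Q_1\iff f_1(y')=\dots=f_{q-1}(y')=0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:irreducible} (3)]
Since $q-1\ge n-1$, general forms $f_1,\dots,f_{q-1}$ have no non-trivial
common zero. So for general $\sigma$ there is a dense open $U\subset\PP$ such
that $[z]\in U$ and $z+vt\in Q_1$ imply $v\in\kk z$.

Let $x\in Q_{d,m}$ be general. Its entries have exactly $m$ common zeros. Each
of them is a simple zero $t_0\in\A^1$ whose derivative $z=x'(t_0)$ satisfies
$[z]\in U$. Let $x_s$ be any $\kk[[s]]$-point of $Q_d$ specializing to $x$. We
claim that each $t_0$ lifts to a zero of $x_s$.

Choose a linear form $\lambda$ with $\lambda(z)=1$. By Hensel's lemma, $t_0$
lifts to a root $t_s$ of $\lambda(x_s(t))$. If $x_s(t_s)\ne0$, write its
leading term as $s^cv$, so that $c>0$, $v\ne0$ and $\lambda(v)=0$. Then
$s^{-c}x_s(t_s+s^ct)$ is a $\kk[[s]]$-point of $Q_d$ specializing to $v+zt$.
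Hence $z+vt\in Q_1$, contrary to $[z]\in U$. This proves the claim.

It follows that on any component of $Q_d$ containing $Q_{d,m}$, the greatest
common divisor of a general member has degree exactly $m$. Different values of
$m$ thus give different components, and we conclude by Lemma \ref{lem:Q}.
\end{proof}

\section{The range of irreducibility}\label{sec:irreducible}

Put $i=n+1-q$. Every component of $Q_d$ has dimension at least
\[
n(d+1)-(q-1)d=id+n .
\]
In this section $\sigma$ is allowed to range over all of $S$.

\subsection{Degenerating to chains}

Let $\Gamma\subset\{0,\dots,d\}$ contain $0$ and $d$. Define
$\cQ_\Gamma\subset S\times V^{d+1}$ as the set of $(\sigma,v_0,\dots,v_d)$
such that $v_j\ne0$ for $j\in\Gamma$, and
\[
\sum_{a=j}^{j'}v_at^{a-j}\in Q_{j'-j}(\sigma)
\]
for all consecutive $j<j'$ in $\Gamma$. We call such a point a \emph{chain}.
The $v_j$ with $j\in\Gamma$ are its \emph{vertices}, and the displayed
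polynomials are its \emph{pieces}, of degree $j'-j$. A piece is \emph{planar}
if all its coefficients lie in the span of its two vertices.

There are again $(q-1)d$ equations. For $qj<\mu<qj'$ and $q\nmid\mu$, the
equation $F^\Gamma_\mu$ is the coefficient of $t^\mu$ in
$\sigma(\sum_{a=j}^{j'}v_at^a)$. A chain is \emph{regular} if the Jacobian
matrix of the $F^\Gamma_\mu$ with respect to $v_1,\dots,v_d$ has rank
$(q-1)d$. This matrix is block triangular, so a chain is regular if all its
pieces are.

Write $\pi\colon\cQ_\Gamma\to S\times\PP$ for the map $(\sigma,[v_0])$. The
connected group $G=\mathbb G_m\times\GL(V)$ acts on $\cQ_\Gamma$, preserving
regularity. The first factor scales $\sigma$, and the second acts on both
$\sigma$ and the $v_a$.

\begin{lemma}\label{lem:break}
Let $T\subset\cQ_{\{0,d\}}$ be closed and irreducible. Then there are a set
$\Gamma$ and a closed irreducible $T'\subset\cQ_\Gamma$ with $\dim T'=\dim T$,
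such that:
\begin{enumerate}
\item $\pi(T')\subset\overline{\pi(T)}$;
\item if no member of $T$ is regular, then no member of $T'$ is regular;
\item only finitely many members of $T'$ have given $\sigma$ and given
vertices;
\item if $T$ is $G$-invariant, then all pieces of all members of $T'$ are
planar.
\end{enumerate}
\end{lemma}

\begin{proof}
We first describe one degeneration of a closed irreducible
$T\subset\cQ_\Gamma$, for any $\Gamma$. Take a $\kk((s))$-point
$(\sigma(s),v_a(s))$ of $T$ such that $\sigma(s)$ has no pole. Define
$w\colon[0,d]\to\mathbb R$, on each interval $[j,j']$ of $\Gamma$, as the
lower convex hull of the points $(a,\operatorname{ord}v_a(s))$. After
replacing $s$ by a power, $w$ takes integer values at integers. Let $\Gamma'$
consist of $\Gamma$ and the points where the slope of $w$ changes.

Let $\mathcal T\subset\A^1\times S\times V^{d+1}$ be the closure of
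\[
\{(s,\sigma,(s^{-w(a)}v_a)_a)\mid s\ne0,\ (\sigma,(v_a)_a)\in T\}.
\]
The limit of the chosen point lies in the fiber $\mathcal T_0$ over $s=0$, and
its entries indexed by $\Gamma'$ are non-zero. This fiber has pure dimension
$\dim T$. Choose a component through the limit point, and let $T'$ be its open
subset where the entries indexed by $\Gamma'$ are non-zero.

Each monomial of $F^\Gamma_\mu$ is a product of coordinates of
$v_{a_1},\dots,v_{a_q}$, where the $a_l$ lie in one interval of $\Gamma$ and
have sum $\mu$. By convexity,
\[
w(a_1)+\dots+w(a_q)\ge q\,w(\mu/q).
\]
Equality holds exactly when all the $a_l$ lie in the interval of $\Gamma'$
containing $\mu/q$. Hence
\begin{equation}\label{eq:initial}
s^{-qw(\mu/q)}F^\Gamma_\mu\big(\sigma,(s^{w(a)}v_a)_a\big)
\equiv F^{\Gamma'}_\mu\big(\sigma,(v_a)_a\big)\pmod s ,
\end{equation}
the left side being a polynomial in $s$. This shows $T'\subset\cQ_{\Gamma'}$.
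It also gives (2), since the rank of the Jacobian matrix can only drop at
$s=0$. Property (1) holds because the rescaling does not change $\pi$. If $T$
is $G$-invariant, so is $T'$, as $G$ is connected and commutes with the
rescaling.

Repeat this construction for as long as some $\kk((s))$-point strictly
enlarges $\Gamma$, and let $T'$ be the final result. If (3) fails, then $T'$
contains a closed affine curve on which $\sigma$ and the vertices are
constant. At a place at infinity of this curve some $v_a$ has a pole. The
corresponding $w$ is zero on $\Gamma$ and negative somewhere, so it enlarges
$\Gamma$, a contradiction.

Finally, let $T'$ be $G$-invariant, and suppose that some member has a piece
which is not planar. Act on this member by the identity on the span of the two
vertices of that piece and by $s^{-1}$ on a complement. Then multiply $\sigma$
by a high power of $s$. On that piece, $w$ is zero at the ends and negative
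somewhere. This again enlarges $\Gamma$, which proves (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irreducible} (2)]
Here $i=2$ and $n\ge3$. In \eqref{eq:taylor}, take $f_j=y_1^{j-1}y_{j+1}$ for
$1\le j\le q-1$. Then $z+vt$ with $v=(0,1,0,\dots,0)$ is regular. At a regular
point, $\cQ_{\{0,1\}}$ is smooth over $S$. So for general $\sigma$ there is a
regular $z+vt\in Q_1$ spanning a plane $U_0\subset V$, and $Q_1$ has dimension
$n+2$ there. Thus $U_0$ belongs to an irreducible $(n-2)$-dimensional family
of planes $U$ on which $\sigma$ is a $q$-th power. The closure $T\subset Q_d$
of the union of the spaces $U^{d+1}$ is irreducible of dimension $2d+n$.

General vectors $v_0,\dots,v_d\in U_0$ form a regular chain with
$\Gamma=\{0,1,\dots,d\}$. By \eqref{eq:initial} with $w(a)=a^2$, the
polynomial $\sum s^{a^2}v_at^a\in T$ is regular for general $s$. At this point
$Q_d$ is smooth of dimension $2d+n$, so $T$ is a component. If $d\ge2q$, then
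$Q_{d,d-2q}$ has members whose coefficients do not lie in a plane. Hence
$T\ne Q_d$.
\end{proof}

\subsection{Planar pieces}

From now on $q\le n-2$, that is, $i\ge3$. Call $z\ne0$ \emph{critical} if
$d\sigma(z)=0$, or equivalently if $f_1=0$ in \eqref{eq:taylor}. Set
$\chi(\sigma,z)=1$ if $z$ is critical, and $\chi(\sigma,z)=0$ otherwise. Let
$\eps(\sigma,z)$ be the number of $j\in\{2,\dots,q-1\}$ such that
\[
\dim(f_1=\dots=f_j=0)=\dim(f_1=\dots=f_{j-1}=0)
\]
in $V/\kk z$. These cones do not depend on the coordinates, and $\chi$ and
$\eps$ are constructible functions. Call $z$ \emph{bad} if $\eps(\sigma,z)>0$,
or if $z$ lies in a plane all of whose non-zero vectors are critical. Part (2)
of the next lemma follows the count for lines in \cite{HRS,RY}.

\begin{lemma}\label{lem:codim}
Fix $z\ne0$.
\begin{enumerate}
\item The forms with $\chi(\sigma,z)=1$ have codimension $n-1$ in $S$.
\item The forms with $\eps(\sigma,z)\ge e$ have codimension at least
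$e\binom{n-1}2$.
\item The forms for which $z$ lies in a plane of critical vectors have
codimension at least $n-1+(q-2)(n-2)$.
\end{enumerate}
Furthermore, the non-regular locus of $\cQ_{\{0,1\}}$ has dimension at most
$\dim S+i+n-2$.
\end{lemma}

\begin{proof}
(1) is clear. For (2), choose the $f_j$ one after another. If the dimension
does not drop at step $j$, then $f_j$ vanishes on one of finitely many
irreducible cones of dimension at least $n-j$. Such a cone has a dominant
linear projection to $\A^{n-j}$, so it imposes at least $\binom{n-1}{j}$
conditions on $f_j$. This is at least $\binom{n-1}2$, because $2\le j\le n-3$.

For (3), suppose the plane is $(y_2=\dots=y_{n-1}=0)$. Then $f_1=0$, and the
coefficient of $y_1^{j-1}y_c$ in $f_j$ vanishes for $2\le j\le q$ and
$2\le c\le n-1$. These are $n-1+(q-1)(n-2)$ conditions, and the plane depends
on $n-2$ parameters.

For the last statement, the pieces $z+vt$ with $v\in\kk z$ form a set of
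dimension $\dim S+n+1$. Otherwise take coordinates with $v=(0,1,0,\dots,0)$.
The $q-1$ values $f_j(v')$ and the entries of the $(q-1)\times(n-2)$ matrix
$(\partial f_j/\partial y_c(v'))_{c\ge2}$ are distinct coefficients of
$\sigma$. The piece is regular if this matrix has rank $q-1$, which fails in
codimension $n-q$. So the non-regular pieces of this kind form a set of
dimension at most $\dim S+2n-(q-1)-(n-q)=\dim S+n+1$. Finally $n+1\le i+n-2$.
\end{proof}

\begin{lemma}\label{lem:step}
Fix $\sigma$ and $z\ne0$, and write $\chi=\chi(\sigma,z)$ and
$\eps=\eps(\sigma,z)$. Let $R\subset V$ be the set of last vertices of planar
pieces of degree $b$ with first vertex $z$. Then
\[
\dim R\le ib+\chi+\eps-2(b-1).
\]
If $z$ is not bad, the critical vectors in $R$ form a set of dimension at most
$ib+\chi-1$.
\end{lemma}

\begin{proof}
The multiples of $z$ satisfy both bounds. Let $v\in R$ be such that
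$U=\langle z,v\rangle$ is a plane. Apply Lemma \ref{lem:descent} to the piece,
in coordinates for which $U$ is a coordinate plane. The map $W$ onto the line
$\PP(U)$ is non-constant, so $u\le b$. It is separable if $u<q$. Since a
separable field extension creates no new $(q/u)$-th roots, $\sigma^{1/u}|_U$
is a $(q/u)$-th power, and hence so is $\sigma|_U$.

Thus $f_j(v')=0$ whenever $q/u$ does not divide $j$. This omits $u-1$ of the
equations \eqref{eq:lines}. The full system defines a cone of dimension
$i+\chi+\eps$ in $V$, and omitting a homogeneous equation raises the dimension
by at most one. Hence $\dim R\le i+\chi+\eps+b-1$, which gives the first bound
because $i\ge3$.

The second bound follows from the first if $b\ge2$. If $b=1$, then
$R\cup\{0\}$ is a union of planes through $z$. When $z$ is not bad, the
critical vectors in each such plane lie on finitely many lines.
\end{proof}

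Reversing the order of the coefficients preserves $Q_b$. So Lemma
\ref{lem:step} applies in both directions along a chain.

\subsection{Curves of small degree}

\begin{proposition}\label{prop:small}
Let $\sigma$ be general, and let $Q_d^\circ=Q_d\cap(v_0\ne0,\ v_d\ne0)$.
\begin{enumerate}
\item If $id\le n-1$, then $\dim Q_d^\circ\cap(v_0=z)\le id+\chi(\sigma,z)$
for every $z\ne0$.
\item If $id\le n+1$, then the non-regular locus of $Q_d^\circ$ has dimension
at most $id+n-2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $d=1$. For general $\sigma$ we have $\eps(\sigma,z)=0$ for all $z$.
This is trivial if $q=2$, and otherwise it follows from Lemma \ref{lem:codim}
(2), since then $n\ge5$ and $\binom{n-1}2>n-1$. This gives (1), and (2)
follows from the last part of that lemma.

Now let $d\ge2$ and $id\le n+1$. Then $n\ge5$, $q\ge3$ and $3d\le n+1$. Let
$T\subset\cQ_{\{0,d\}}$ be closed, irreducible and $G$-invariant, and take
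$T'$ from Lemma \ref{lem:break}. Shrink $T'$ so that $\chi$, $\eps$ and badness
are constant at each vertex. By Lemma \ref{lem:break} (3), we can bound
$\dim T$ by choosing $\sigma$ together with one vertex, and then choosing the
other vertices one at a time, moving outwards.

\smallskip\noindent
{\bf Step 1: Chains with a bad vertex.}
Let $e$ be the largest value of $\eps$ at a vertex. If $e>0$, start at a
vertex where it is attained. There are at most $d$ pieces, so Lemmas
\ref{lem:codim} and \ref{lem:step} give
\[
\dim T\le\dim S+n-e\tbinom{n-1}2+id+(e+1)d
\le\dim S+id+n+2d-\tbinom{n-1}2 .
\]
If $e=0$, start at a bad vertex to get
\[
\dim T\le\dim S+1-(q-2)(n-2)+id+d\le\dim S+id+1 .
\]
We always have $\binom{n-1}2\ge n+1\ge2d+2$. If $id\le n-1$, then $n\ge7$ and
$\binom{n-1}2\ge n-1+2d$. So in the presence of a bad vertex,
\begin{equation}\label{eq:bad}
\dim T\le\dim S+id+
\begin{cases}
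1&\text{if } id\le n-1,\\
n-2&\text{if } id\le n+1 .
\end{cases}
\end{equation}

\smallskip\noindent
{\bf Step 2: Chains with no bad vertex.}
By Lemma \ref{lem:step}, passing from a vertex $z$ to an adjacent vertex
$\tilde z$ across a piece of degree $b$ adds at most
\begin{equation}\label{eq:telescope}
ib+\chi(\sigma,z)-\chi(\sigma,\tilde z)
\end{equation}
parameters. These contributions telescope. Starting at $v_0$, we get
\begin{equation}\label{eq:good}
\dim T\le\dim\pi(T')+1+id+\chi',
\end{equation}
where $\chi'$ is the value of $\chi(\sigma,v_0)$ on $T'$.

\smallskip\noindent
{\bf Step 3: Proof of (1).}
The pairs $(\sigma,z)$ violating (1) form a constructible $G$-invariant set.
Suppose that a component $B$ of its closure in $S\times(V\smallsetminus0)$
dominates $S$, and let $\chi_B$ be the generic value of $\chi$ on $B$. Then
some component $T$ of the preimage of $B$ in $\cQ_{\{0,d\}}$ dominates $B$ and
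satisfies
\[
\dim T\ge\dim B+id+\chi_B+1=\dim\pi(T)+id+\chi_B+2 .
\]
It is $G$-invariant. As $\dim\pi(T)\ge\dim S$, the bound \eqref{eq:bad} shows
that $T'$ has no bad vertex. Now \eqref{eq:good} and Lemma \ref{lem:break} (1)
force $\chi_B=0$ and $\chi'=1$, with $\pi(T')$ dense in $\overline{\pi(T)}$.
This is impossible, since being critical is a closed condition.

\smallskip\noindent
{\bf Step 4: Proof of (2).}
Let $T$ be a component of the non-regular locus of $\cQ_{\{0,d\}}$. It
suffices to show that $\dim T\le\dim S+id+n-2$. By \eqref{eq:bad}, we may
assume that no vertex of $T'$ is bad. If some vertex is critical, start there.
Lemma \ref{lem:codim} (1) and \eqref{eq:telescope}, used in both directions,
give $\dim T\le\dim S+1+id+2$. This is enough since $n\ge5$.

So assume that no vertex is critical. If some piece has degree at least $2$,
then Lemma \ref{lem:step} gives $\dim T\le\dim S+n+id-2$. Otherwise all pieces
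have degree $1$. By Lemma \ref{lem:break} (2) and the irreducibility of $T'$,
one of them is non-regular throughout $T'$. Starting with that piece, the last
part of Lemma \ref{lem:codim} gives
\[
\dim T\le(\dim S+i+n-2)+i(d-1).\qedhere
\]
\end{proof}

\subsection{Curves of arbitrary degree}

\begin{proof}[Proof of Theorem \ref{thm:irreducible} (1)]
Proposition \ref{prop:small} involves only finitely many degrees, so we may
fix a general $\sigma$ satisfying it. By Lemma \ref{lem:codim} (1), we may
assume that the critical vectors lie on finitely many lines. If $n=4$, then
$q=2$, and we may assume that there are none, as for
$\sigma=x_0x_1+x_2x_3$.

Consider all pieces of degree $b$ with one vertex $z$. The other vertex varies
in a set of dimension at most $ib+\chi(\sigma,z)$. This follows from
Proposition \ref{prop:small} (1) if $ib\le n-1$, and is trivial if $ib\ge n$.
A critical vertex depends on at most $1\le ib-1$ parameters. So the bound
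\eqref{eq:telescope} now holds for all pieces of all degrees.

Let $T$ be a component of the non-regular locus of $Q_d^\circ$. We claim that
\begin{equation}\label{eq:claim}
\dim T\le id+n-2 .
\end{equation}
Take $T'$ from Lemma \ref{lem:break}. It lies over the same $\sigma$, and we
count its vertices as before. If a general member has a critical vertex, then
$n\ge5$, and starting there gives $\dim T\le1+id+2\le id+n-2$. Suppose that it
has none. If some piece has degree $b$ with $ib\ge n+2$, then crossing it adds
at most $n\le ib-2$ parameters, and \eqref{eq:claim} follows. Otherwise, start
with a non-regular piece and apply Proposition \ref{prop:small} (2). This
proves \eqref{eq:claim}.

Every component of $Q_d$ meets $Q_d^\circ$ and has dimension at least $id+n$.
By \eqref{eq:claim} its general point is regular, so its dimension is exactly
$id+n$. Thus the scheme $Q_d$ is a complete intersection. Its singular locus
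is $\GL_2$-invariant, so each component of that locus other than the origin
meets $Q_d^\circ$. Singular points of $Q_d^\circ$ are non-regular, so the
singular locus has codimension at least $2$. By Serre's criterion, $Q_d$ is
normal. Being a cone, it is connected, and hence irreducible. Lemma
\ref{lem:Q} completes the proof.
\end{proof}

\begin{thebibliography}{MOP11}

\bibitem[BK24]{BK}
G.~B\'erczi and F.~Kirwan, \emph{Non-reductive geometric invariant theory and
hyperbolicity}, Invent. Math. \textbf{235} (2024).

\bibitem[Br17]{Br}
D.~Brotbek, \emph{On the hyperbolicity of general hypersurfaces}, Publ. Math.
IH\'ES \textbf{126} (2017); arXiv:1604.00311.

\bibitem[BD19]{BD}
D.~Brotbek and Y.~Deng, \emph{Kobayashi hyperbolicity of the complements of
general hypersurfaces of high degree}, Geom. Funct. Anal. \textbf{29} (2019);
arXiv:1804.01719.

\bibitem[Ca24]{Ca}
B.~Cadorel, \emph{Hyperbolicity of generic hypersurfaces of polynomial degree
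via Green--Griffiths jet differentials}, arXiv:2406.19003.

\bibitem[CC21]{CC}
Q.~Chen and R.~Contreras, \emph{Plane $\A^1$-curves on the complement of
strange rational curves}, arXiv:2108.09024.

\bibitem[EGA]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III,
premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem[HRS04]{HRS}
J.~Harris, M.~Roth and J.~Starr, \emph{Rational curves on hypersurfaces of low
degree}, J. reine angew. Math. \textbf{571} (2004).

\bibitem[MOP11]{MOP}
A.~Marian, D.~Oprea and R.~Pandharipande, \emph{The moduli space of stable
quotients}, Geom. Topol. \textbf{15} (2011).

\bibitem[Mi26]{Mi}
H.~Mishra, \emph{Morphism spaces on low degree hypersurfaces},
arXiv:2609.20783.

\bibitem[RW18]{RW}
E.~Riedl and M.~Woolf, \emph{Rational curves on complete intersections in
positive characteristic}, J. Algebra \textbf{494} (2018); arXiv:1609.05958.

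\bibitem[RY19]{RY}
E.~Riedl and D.~Yang, \emph{Kontsevich spaces of rational curves on Fano
hypersurfaces}, J. reine angew. Math. \textbf{748} (2019); arXiv:1409.3802.

\bibitem[SS01]{SS}
F.~Sottile and B.~Sturmfels, \emph{A sagbi basis for the quantum
Grassmannian}, J. Pure Appl. Algebra \textbf{158} (2001).

\end{thebibliography}

\end{document}
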